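\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathrm U}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Quant}{\mathsf{Quant}}

\title{Independence of Polarization in 2-Plectic Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Geometric quantization assigns a category to a prequantized 2-plectic manifold with a real polarization. We study how this category depends on the polarization. We organize the polarized sections of the prequantum gerbe into modules over a $C^*$-algebra. On a closed 3-manifold we prove that the algebras of any two oriented real polarizations are canonically equivalent in $E$-theory. Their $K$-theory is the twisted $K$-theory of the manifold. The leaves may be curves or surfaces, they need not be compact, and Reeb components are allowed. The only exception is the foliation of $S^2\times S^1$ by spheres.

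For the weak stable foliations of transitive Anosov flows we prove more: the categories themselves are equivalent. In particular, there is a Fourier transform between the stable and unstable polarizations of such a flow.
\end{abstract}

\section{Introduction}

Geometric quantization requires a choice. Besides a symplectic manifold and a line bundle, one needs a polarization, and the states are built from sections that are constant along it. The result ought not to depend on this choice. For Lagrangian fibrations of a closed manifold there is a classical theorem in this direction. The number of Bohr--Sommerfeld fibers equals the Riemann--Roch number, whose definition does not mention the fibration \cite{An,HKY}.

Rogers \cite{Ro} categorified this procedure. A 2-plectic manifold $(M,\omega)$ carries a closed nondegenerate 3-form. It is prequantized by a gerbe, and a real polarization is a foliation by Lagrangian submanifolds. The output is a category, whose objects are twisted vector bundles that are flat along the Bohr--Sommerfeld leaves. Rogers observes that there are several inequivalent notions of polarization, and leaves open which one is right for quantization \cite[Ch.~8]{Ro}. Behind this lies the question we study here. What part of the output is an invariant of the prequantized manifold?

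At first sight, no part is. On a 3-manifold a 2-plectic form is a volume form, and every foliation by curves or surfaces is a polarization. Every closed oriented 3-manifold has foliations of both kinds \cite{Li}. A fibration over the circle has finitely many Bohr--Sommerfeld leaves. On the other hand, every noncompact leaf is Bohr--Sommerfeld, and whether a torus leaf is Bohr--Sommerfeld can depend on the volume it encloses. So counting leaves gives no invariant. One must also remember how the leaves accumulate on one another.

\subsection*{Overview of main results}

In Section~\ref{s:cat} we attach to a polarization $F$ a $C^*$-algebra $A(F)$. Its representations form a category $\Quant(F)$, which contains Rogers' twisted-flat bundles on each leaf as a full subcategory. We write $C(M,\xi)$ for the continuous trace algebra of the prequantum gerbe $\xi$, so that $K_*(C(M,\xi))$ is the twisted $K$-theory of $M$. In Section~\ref{s:index} we define a morphism $\mu_F$ from $C(M,\xi)$ to $A(F)$ in the $E$-theory of Connes and Higson \cite{CH}. Its degree is the dimension of the leaves.

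\begin{thmA}
Let $(M,\omega,\xi)$ be a closed connected prequantized 2-plectic manifold of dimension three, and put $k=\frac1{2\pi}\int_M\omega$. Let $F$ be a real polarization with oriented leaves of dimension $p\in\{1,2\}$, other than the foliation of $S^2\times S^1$ by spheres. Then $\mu_F$ is invertible. In particular
\[
K_p(A(F))\cong H^2(M,\Z),\qquad K_{p+1}(A(F))\cong H^1(M,\Z)\oplus\Z/k .
\]
\end{thmA}

Any two such polarizations are therefore related by the invertible morphism $\mu_{F'}\mu_F^{-1}$, and these morphisms compose correctly. They play the role of the pairings between polarizations in symplectic geometry. At this level the choice between Rogers' two kinds of polarization only shifts the degree.

For a chaotic polarization, the morphism comes from an actual equivalence of categories.

\begin{thmB}
Let $(M,\omega,\xi)$ be as above. Let $F$ and $F'$ be the weak stable foliations of two transitive Anosov flows on $M$, both with oriented leaves. Then $\mu_{F'}\mu_F^{-1}$ is represented by an isomorphism
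\[
A(F)\otimes\K\;\cong\;A(F')\otimes\K,
\]
which is unique up to asymptotic unitary equivalence. In particular $\Quant(F)$ and $\Quant(F')$ are equivalent.
\end{thmB}

Here $\K$ denotes the compact operators. We prove Theorem~A in Section~\ref{s:three} and Theorem~B in Section~\ref{s:anosov}. In Section~\ref{s:ex} we compare them with the Bohr--Sommerfeld count, and show that the exception in Theorem~A is necessary.

Our answer is complete only for nonsingular real polarizations in dimension three. In higher dimensions we obtain just the sufficient conditions of Propositions~\ref{p:descent} and~\ref{p:abelian}. We do not treat complex polarizations, and we do not construct representations of loop groups.

\subsection*{Previous work}

The use of twisted groupoid algebras in geometric quantization is due to Weinstein and Hawkins \cite{Ha}. For other approaches to the 2-plectic and shifted cases, see \cite{SS,BS,Sa}. Freed and Teleman \cite{FT} recover representations of loop groups from gerbes on compact Lie groups. We know of no earlier theorem on independence of polarization for 2-plectic manifolds.

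Theorem~A is a statement of Baum--Connes type \cite{BC}, for the full algebra of the monodromy groupoid. The map $\mu_F$ comes from Connes' tangent groupoid \cite{Co94}, in the twisted form due to Carrillo Rouse and Wang \cite{CW}. The Baum--Connes conjecture was proved by Torpe for foliations built from Reeb components \cite{To}, by Tu for amenable Hausdorff groupoids \cite{Tu}, and by Matthey, Oyono-Oyono and Pitsch for 3-manifold groups \cite{MOP}. Our Lemma~\ref{l:groups} follows the strategy of \cite{MOP}. The idea of cutting a foliation into saturated pieces and using exactness of full algebras appears in \cite{AS}. We combine these ideas with Novikov's theorem. This removes all assumptions of amenability and Hausdorffness in dimension three.

Theorem~B rests on the classification of Kirchberg and Phillips \cite{Ph}. That contracting dynamics produce algebras to which it applies is due to Anantharaman-Delaroche \cite{AD}.

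\section{The quantum state category}\label{s:cat}

In symplectic geometry the prequantum line bundle becomes flat along a polarization, so one can transport vectors along the leaves. In this section we describe the corresponding transport for a gerbe.

Throughout, $(M,\omega)$ is a closed 2-plectic manifold, and $\xi=(g,A,B)$ is a Deligne 2-cocycle with 2-curvature $\omega$. A \textbf{polarization} is a real 1- or 2-polarization in the sense of \cite[Ch.~2]{Ro}. The only property we use is that $\omega$ vanishes on the leaves. We write $p$ for their dimension. In dimension three, the 1-polarizations are exactly the foliations by curves, and the 2-polarizations are exactly the foliations by surfaces.

Foliations by surfaces need only be of class $C^{\infty,0}$. This means that the plaques are smooth and vary continuously in the $C^\infty$ topology. Foliations by curves are assumed smooth. Until Section~\ref{s:ex}, we assume that every leaf has contractible universal cover.

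\subsection{Parallel transport}

Let $\U(1)_F$ be the sheaf of continuous $\U(1)$-valued functions that are locally constant along the leaves. By the leafwise Poincar\'e lemma, it is resolved by the complex of $\U(1)$-valued functions, leafwise 1-forms and closed leafwise 2-forms. Since $\omega$ vanishes on the leaves, $\xi$ restricts to a cocycle for this complex. Hence, on a suitable finite cover $\{U_i\}$, the restriction of $\xi$ is cohomologous to $(c,0,0)$, where
\[
c_{ijk}\in\U(1)_F(U_i\cap U_j\cap U_k)
\]
is an alternating \v Cech cocycle. We fix $c$ together with the cochain relating it to $\xi$. In particular $c$ and $g$ define the same topological gerbe.

A \textbf{twisted-flat bundle} on a leaf $\Lambda$ \cite[Ch.~5]{Ro} now has a simple description. It consists of flat Hermitian bundles $E_i$ on $U_i\cap\Lambda$ and parallel unitaries $\phi_{ij}\colon E_j\to E_i$ with
\[
\phi_{ij}\phi_{jk}=c_{ijk}\,\phi_{ik}.
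\]
The leaf is \textbf{Bohr--Sommerfeld} iff the class of $c$ in $H^2(\Lambda,\U(1))$ vanishes. Equivalently, $\Lambda$ carries a twisted-flat bundle of rank one.

Let $\G$ be the monodromy groupoid of $F$. Its arrows are homotopy classes of paths in the leaves. It is locally Hausdorff, but it need not be Hausdorff. Let $X=\coprod U_i$, and let $\G_X$ be the pullback of $\G$ to a groupoid over $X$.

A \textbf{marked path} is a path in a leaf, divided into finitely many arcs. Each arc is labelled by an index $i$ and lies in $U_i$. Constant arcs are allowed. The two ends of a marked path are points of $X$. We consider three moves, and their inverses:
\begin{enumerate}
\item a homotopy in the leaf through marked paths with the same labels and the same ends;
\item merging two consecutive arcs that have the same label;
\item deleting a constant arc at $x$ with label $j$, which follows an arc labelled $k$ and precedes an arc labelled $i$.
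\end{enumerate}
Let $\Sigma$ be the set of pairs $(\gamma,z)$, with $\gamma$ a marked path and $z\in\U(1)$, modulo these moves. The first two moves leave $z$ unchanged. The third multiplies it by $c_{ijk}(x)$.

If $E$ is twisted-flat, let $(\gamma,z)$ act by $z$ times parallel transport along $\gamma$, using $\phi_{ij}$ at each change of label. This action is unchanged by the moves.

\begin{lemma}
Under concatenation, $\Sigma$ is a central $\U(1)$-extension of $\G_X$.
\end{lemma}

\begin{proof}
By subdividing a homotopy, one sees that two marked paths with the same ends are related by moves iff they are homotopic in the leaf. We must check that $(\gamma,z)$ and $(\gamma,z')$ are related only if $z=z'$. Any chain of moves lifts to the universal cover of the leaf. This cover is contractible, so it carries a twisted-flat bundle of rank one. The two pairs act in the same way on that bundle, and so $z=z'$.

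Sliding a marked path to nearby leaves gives local sections of $\Sigma\to\G_X$. Two such sections differ locally by a finite product of functions $c_{ijk}^{\pm1}$. Hence they define a topology for which $\Sigma$ is a locally trivial extension.
\end{proof}

\subsection{The algebra}

\begin{definition}
The \textbf{quantum state algebra} $A(F)$ is the full twisted groupoid $C^*$-algebra $C^*(\G_X,\Sigma)$. The \textbf{quantum state category} $\Quant(F)$ is its category of nondegenerate representations on Hilbert spaces.
\end{definition}

We choose the convention in which $\U(1)\subset\Sigma$ acts by scalars. By Renault's disintegration theorem \cite{Re,MW}, a separable representation is a measurable Hilbert bundle on $X$ with an action of $\Sigma$. That is, it is a measurable section of the prequantum gerbe which is twisted-flat along the leaves. A different choice of $c$ differs by a twisted line bundle that is flat along the leaves. This gives a Morita equivalence, compatible with the identifications of the topological gerbes.

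We use two standard facts about full twisted groupoid algebras. Both hold for locally Hausdorff groupoids \cite{Re,MW}. (The twisted algebra is a direct summand of the untwisted algebra of $\Sigma$.)
\begin{itemize}
\item[(F1)] An open invariant set of units defines an ideal, and the quotient is the algebra of its complement.
\item[(F2)] Equivalent twisted groupoids have Morita equivalent algebras.
\end{itemize}

\begin{proposition}\label{p:embed}
For each leaf $\Lambda$, there is a fully faithful functor from twisted-flat bundles on $\Lambda$ to $\Quant(F)$. There are no nonzero morphisms between objects coming from different leaves.
\end{proposition}

\begin{proof}
Choose a transversal $T\subset X$ meeting every leaf. By (F2) we may replace $\G_X$ by its restriction $\G_T$, which is \'etale. Given $E$ on $\Lambda$, let $\Sigma_T$ act on $\bigoplus_{x\in T\cap\Lambda}E_x$ by parallel transport. This gives a representation.

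An intertwiner between two such representations commutes with $C_0(T)$. So it is a family of maps $E_x\to E'_x$, and it vanishes if the leaves are different. The family commutes with parallel transport, and therefore extends uniquely to a parallel morphism on $\Lambda$. Conversely, a parallel morphism has constant norm, and defines an intertwiner.
\end{proof}

Thus Rogers' states on any finite set of Bohr--Sommerfeld leaves form a full subcategory of $\Quant(F)$. The algebra $A(F)$ also records the states on the remaining leaves, and how all of these fit together.

\section{The index morphism}\label{s:index}

In the symplectic case one compares a polarization with the Riemann--Roch number. Here we compare it with the algebra $C(M,\xi)$. The comparison shrinks the paths in the leaves to tangent vectors.

Consider the adiabatic groupoid \cite{Co94,CW}
\[
\G^{\mathrm{ad}}=\bigl(\G\times(0,1]\bigr)\sqcup\bigl(TF\times\{0\}\bigr).
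\]
It is a groupoid over $M\times[0,1]$, topologized so that $(\exp(tv),t)\to(v,0)$ as $t\to0$. There is a continuous homomorphism $\G^{\mathrm{ad}}\to\G$ which forgets $t$ and sends $TF$ to the units. We pull back $X$ and $\Sigma$ along it. Let $D$ be the resulting full twisted $C^*$-algebra.

A subset of $M$ is \textbf{saturated} iff it is a union of leaves. For a locally closed saturated set $Y$, let $Z(Y)$ be the algebra of the restriction of this twisted groupoid to $Y\times[0,1)$. Evaluation at $t=0$ and at $t=1$ gives, by (F1), exact sequences
\begin{gather*}
0\to C_0((0,1])\otimes A(F)\to D\xrightarrow{\ e_0\ }A_0\to0,\\
0\to Z(M)\to D\xrightarrow{\ e_1\ }A(F)\to0 .
\end{gather*}
Recall that $E$-theory has long exact sequences for all extensions of separable $C^*$-algebras. The kernel of $e_0$ is contractible, so $e_0$ is invertible in $E$-theory.

The fiberwise Fourier transform identifies $A_0$, up to Morita equivalence, with $C_0(T^*F)\otimes_{C(M)}C(M,\xi)$. Suppose $TF$ has a spin$^c$ structure. An orientation determines one when $p\le2$. Then the Thom isomorphism is an invertible morphism $\theta$ of degree $p$ from $C(M,\xi)$ to $A_0$.

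\begin{definition}
The \textbf{index morphism} of $F$ is $\mu_F=e_1\circ e_0^{-1}\circ\theta$.
\end{definition}

By the second exact sequence, $\mu_F$ is invertible as soon as $Z(M)$ is zero in $E$-theory. We say that a separable $C^*$-algebra is \textbf{null} iff it is zero in $KK$-theory. A null algebra is also zero in $E$-theory.

The definition of $Z(Y)$ makes sense for any foliated manifold with a cocycle $c$. The manifold may be noncompact, and may have a boundary which is a union of leaves.

\subsection{Foliations without recurrence}

\begin{lemma}\label{l:leaf}
If $\Lambda$ is an embedded leaf diffeomorphic to $\R^p$, then $Z(\Lambda)$ is of type I and $K_*(Z(\Lambda))=0$.
\end{lemma}

\begin{proof}
Over $\Lambda$ the groupoid $\G$ is the pair groupoid. Fix a base point in $X$ over $\Lambda$, and let $P$ be the circle bundle of elements of $\Sigma$ with that source. Then $\Sigma_{(x,y)}=P_x\otimes P_y^{-1}$. So $\Sigma$ and its pullback are Morita trivial over $\Lambda$.

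Hence $Z(\Lambda)$ is Morita equivalent to $C_0(\R^p\times[0,1))\rtimes\R^p$, where $v$ acts by $(x,t)\mapsto(x+tv,t)$. The coefficient algebra is contractible. By Connes' Thom isomorphism \cite{Co81}, the crossed product has zero $K$-theory. It is an extension of $C_0(\R^{2p})$ by $C_0((0,1))\otimes\K$, and is therefore of type I.
\end{proof}

\begin{definition}
A foliated manifold is \textbf{non-recurrent} iff every leaf is diffeomorphic to $\R^p$, and every point lies in a foliation chart which meets each leaf in at most one plaque.
\end{definition}

The leaf space of such a foliation is allowed to be non-Hausdorff.

\begin{proposition}\label{p:nonrec}
If $Y$ is non-recurrent, then $Z(Y)$ is null.
\end{proposition}

\begin{proof}
Let $V$ be the saturation of a chart as in the definition. Let $Q$ be the space of plaques of the chart, an open subset of a Euclidean space or half-space. There is a continuous map $f\colon V\to Q$ whose fibers are the leaves in $V$. For a locally closed set $C\subset Q$, put $Z_C=Z(f^{-1}(C))$. Call $C$ \emph{good} iff $K_*(Z_C)=0$.

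By (F1), if two of a set, a relatively open subset, and its complement are good, then so is the third. By continuity of $K$-theory, an increasing union of good open sets is good. Points are good by Lemma~\ref{l:leaf}.

We show by induction on $d$ that every closed $d$-dimensional box $C\subset Q$ is good. Suppose $0\ne z\in K_*(Z_C)$. Bisect a longest side, so that $C=C'\cup C''$. The intersection $C'\cap C''$ is a box of dimension $d-1$, and hence is good. Removing it does not change the $K$-theory of $C$, $C'$ or $C''$. So restriction gives an isomorphism
\[
K_*(Z_C)\cong K_*(Z_{C'})\oplus K_*(Z_{C''}),
\]
and $z$ is nonzero on one of the two halves. Repeating this, we get nested boxes $C_n$ shrinking to a point $x$, with $z$ nonzero on each. The union of the ideals $Z_{C\setminus C_n}$ is dense in $Z_{C\setminus\{x\}}$, so $Z_{\{x\}}=\varinjlim Z_{C_n}$. Hence $z$ is nonzero in $K_*(Z_{\{x\}})=0$, a contradiction.

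Removing faces, we see by induction on dimension that the relative interior of a box is good. The same then holds for any locally closed finite union of open cells of a grid. Every open subset of $Q$ is an increasing union of open sets of this kind. So all open subsets of $Q$ are good, and therefore so are all closed subsets.

Now cover $Y$ by countably many such sets $V_1,V_2,\dots$, and put $W_n=V_1\cup\dots\cup V_n$. The set $W_n\setminus W_{n-1}$ is closed and saturated in $V_n$, so its algebra has zero $K$-theory. By induction and passage to the limit, $K_*(Z(Y))=0$.

Finally, $Z(V_n)$ is a $C_0(Q)$-algebra whose fibers are of type I, by Lemma~\ref{l:leaf}. Hence it is of type I. These ideals span a dense subalgebra of $Z(Y)$, so $Z(Y)$ is of type I. A separable type I algebra satisfies the universal coefficient theorem \cite{RS}, and so it is null if its $K$-theory vanishes.
\end{proof}

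\subsection{Passing to a quotient}

\begin{definition}
Let $\mathcal C$ be the class of countable groups $\pi$ with the following property. Whenever $\pi$ acts on a null algebra $B$, the full crossed product $B\rtimes\pi$ is null.
\end{definition}

\begin{proposition}\label{p:descent}
Let $N\subset M$ be a compact connected saturated submanifold, possibly with boundary. Suppose that the lifted foliation of its universal cover $\tilde N$ is non-recurrent, and that $\pi_1(N)\in\mathcal C$. Then $\G|_N$ is Hausdorff and $Z(N)$ is null.
\end{proposition}

\begin{proof}
Put $\pi=\pi_1(N)$, and pull back the cover and the cocycle to $\tilde N$. The leaves of $\tilde N$ are simply connected. So its monodromy groupoid injects continuously into $\tilde N\times\tilde N$, and is Hausdorff. By unique lifting of paths, $\pi$ acts freely and properly on this groupoid, with quotient $\G|_N$. Hence $\G|_N$ is Hausdorff.

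In the same way $\pi$ acts freely and properly, by automorphisms, on the twisted adiabatic groupoid of $\tilde N$. The quotient is that of $N$. The imprimitivity theorem for such actions \cite{KMQW} says that $Z(\tilde N)\rtimes\pi$ is Morita equivalent to $Z(N)$. By Proposition~\ref{p:nonrec}, $Z(\tilde N)$ is null. Since $\pi\in\mathcal C$, so is $Z(N)$.
\end{proof}

\begin{proposition}\label{p:abelian}
If the leaves of $F$ are the orbits of a smooth locally free action of $\R^p$, then $Z(M)$ is null.
\end{proposition}

\begin{proof}
Here $\G=M\rtimes\R^p$, which is Hausdorff. By \cite{KMRW}, there is a continuous field of Hilbert spaces over $X$ on which $\Sigma$ acts, with $\U(1)$ acting by scalars. The compact operators on this field descend to a bundle over $M$, and $\R^p$ acts on its algebra of sections $B$. The field implements a Morita equivalence between the twisted algebra of $\G$ and a crossed product of this kind (up to passing to the conjugate field).

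Pull the field back to $\G^{\mathrm{ad}}=(M\times[0,1])\rtimes\R^p$. We find that $Z(M)$ is Morita equivalent to $C_0([0,1),B)\rtimes\R^p$. The coefficient algebra is contractible. Connes' Thom isomorphism is a $KK$-equivalence \cite{FS}, so the crossed product is null.
\end{proof}

\section{Independence of polarization in dimension three}\label{s:three}

We now prove Theorem~A. The plan is to cut $M$ into Reeb components and a remainder. The Reeb components are handled by Proposition~\ref{p:nonrec}, and the remainder by Proposition~\ref{p:descent}. We first check the hypothesis on the fundamental group.

\begin{lemma}\label{l:groups}
Every subgroup of the fundamental group of a closed orientable aspherical 3-manifold belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
We use three properties of $\mathcal C$.

\emph{It is closed under subgroups.} Let $H\subset\pi$ with $\pi\in\mathcal C$, and let $H$ act on a null algebra $B$. The induced algebra is a countable direct sum of copies of $B$, so it is null. Its crossed product by $\pi$ is Morita equivalent to $B\rtimes H$.

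\emph{It contains every torsion-free group with the Haagerup property.} For a group $\pi$ with the Haagerup property, the theorem of Higson and Kasparov \cite{HK} has the following form \cite{MN}. A $\pi$-algebra that is zero in $KK^H$ for every finite subgroup $H$ is zero in $KK^\pi$. If $\pi$ is torsion-free, this applies to every null algebra. Now use the descent map for full crossed products.

\emph{It is closed under finite graphs of groups.} Let $\pi$ be the fundamental group of a finite graph of groups in $\mathcal C$. For each separable algebra $L$, Pimsner \cite{Pi} gives a six-term exact sequence. It relates $KK(L,B\rtimes\pi)$ to the groups $KK(L,B\rtimes H)$, where $H$ runs over the vertex and edge groups. If $B$ is null the latter groups vanish. Taking $L=B\rtimes\pi$ shows that $B\rtimes\pi$ is null.

By geometrization \cite{AFW}, a closed orientable aspherical 3-manifold splits along incompressible tori into geometric pieces. The group of each piece is torsion-free and discrete in a Lie group with finitely many components. The identity component of this Lie group is amenable, or locally isomorphic to $\mathrm{SO}(3,1)$ or $\mathrm{SO}(2,1)\times\R$. All such Lie groups have the Haagerup property \cite[Ch.~4]{CCJJV}. The edge groups are $\Z^2$. The lemma follows from the three properties.
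\end{proof}

A \textbf{Reeb component} is a saturated solid torus carrying the standard Reeb foliation. Its boundary is a leaf. The leaves in its interior are planes, and they are the fibers of a fibration over the circle. We need the following theorem of Novikov \cite{No}. For foliations of low regularity it is due to Solodov \cite{So}; see also \cite[Ch.~9]{CC}.

\begin{theorem}[Novikov]\label{t:nov}
Consider a co-oriented foliation by surfaces of a closed connected orientable 3-manifold. Suppose it has no Reeb components and no spherical leaves. Then the leaves are $\pi_1$-injective, no closed transversal is null-homotopic, and the manifold is aspherical.
\end{theorem}

\begin{lemma}\label{l:finite}
A co-oriented foliation by surfaces of a closed 3-manifold has finitely many Reeb components, and their interiors are disjoint.
\end{lemma}

\begin{proof}
The closure of an interior leaf of a Reeb component is the union of that leaf and the boundary torus. So the component is determined by any interior leaf. This proves the second claim.

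Choose a positively transverse vector field. Along the boundary of a Reeb component it points either inward everywhere or outward everywhere. Cover $M$ by finitely many closed boxes in which the plaques are horizontal and the flow lines are vertical. An inward component that meets a box contains a plaque, and so it contains the top plaque. Two distinct inward components cannot share a leaf. Hence each box meets at most one inward component. In the same way it meets at most one outward component.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $p=1$, then $F$ is the orbit foliation of a nowhere vanishing vector field. Proposition~\ref{p:abelian} shows that $\mu_F$ is invertible.

Suppose $p=2$. Since $M$ and the leaves are oriented, $F$ is co-oriented. By Reeb stability, a spherical leaf would force $F$ to be the product foliation of $S^2\times S^1$. So there is no spherical leaf, and the universal cover of every leaf is a plane.

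Let $U$ be the union of the interiors of the Reeb components. It is open and saturated, and it is non-recurrent. By Proposition~\ref{p:nonrec}, $Z(U)$ is null.

By Lemma~\ref{l:finite}, $M\setminus U$ has finitely many components. Let $N$ be one of them. If two Reeb components share their boundary, then $N$ is that torus. Its universal cover is a single plane, and $\Z^2\in\mathcal C$. So $Z(N)$ is null by Proposition~\ref{p:descent}.

Otherwise $N$ is a compact 3-manifold whose boundary, possibly empty, is a union of torus leaves. It contains no Reeb component. Let $N'$ be the double of $N$ along its boundary, or $N$ itself if the boundary is empty. The doubled foliation is co-orientable and has no spherical leaves. A Reeb component of $N'$ would have no compact leaf in its interior, and so it would lie in one copy of $N$. Hence there is none, and Theorem~\ref{t:nov} applies to $N'$. We draw three conclusions.
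\begin{enumerate}
\item The leaves of $N$ are $\pi_1$-injective in $N'$, and hence in $N$. So the leaves of $\tilde N$ are planes.
\item The foliation of $\tilde N$ has no closed transversal. Suppose a leaf of $\tilde N$ met a foliation chart in two plaques. Join them by a transverse arc in the chart and by a path in the leaf. Since the foliation is co-oriented, this loop could be tilted into a closed transversal. So $\tilde N$ is non-recurrent.
\item The folding map $N'\to N$ is a retraction, so $\pi_1(N)$ is a subgroup of $\pi_1(N')$. By Lemma~\ref{l:groups}, $\pi_1(N)\in\mathcal C$.
\end{enumerate}
By Proposition~\ref{p:descent}, $Z(N)$ is null.

Now (F1) gives an exact sequence
\[
0\to Z(U)\to Z(M)\to\bigoplus_N Z(N)\to0 .
\]
Both ends are zero in $E$-theory, so the middle term is too. Hence $\mu_F$ is invertible.

It remains to compute the twisted $K$-theory of $M$. The class of the gerbe is $\pm k$ times the generator of $H^3(M,\Z)$, and $k\neq0$ because $\omega$ is a volume form. The only differential in the twisted Atiyah--Hirzebruch spectral sequence is multiplication by $\pm k$ from $H^0$ to $H^3$ \cite{AtS}. So the even group is $H^2(M,\Z)$. The odd group is an extension of $H^1(M,\Z)$ by $\Z/k$, and this splits since $H^1(M,\Z)$ is free.
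\end{proof}

\section{Anosov polarizations}\label{s:anosov}

On a symplectic vector space, the position and momentum polarizations give the same Hilbert space by way of the Fourier transform. An Anosov flow also has two natural polarizations, its weak stable and weak unstable foliations. In this section we show that they give the same category.

Let $\varphi_t$ be a smooth transitive Anosov flow on the closed 3-manifold $M$. Let $F$ be its weak stable foliation, and assume that the leaves are oriented. We use the following standard facts \cite{FH}. The foliation is of class $C^{\infty,0}$, and every leaf is dense. There are periodic orbits, and only countably many. A leaf is a cylinder if it contains a periodic orbit, and a plane otherwise.

Recall that a \textbf{Kirchberg algebra} is a separable, nuclear, simple, purely infinite $C^*$-algebra.

\begin{proposition}\label{p:kirch}
$A(F)\otimes\K$ is a Kirchberg algebra.
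\end{proposition}

\begin{proof}
Let $T\subset X$ be an open transverse arc. It meets every leaf, so $A(F)$ is Morita equivalent to $C^*(\G_T,\Sigma_T)$. We check five properties of the \'etale groupoid $\G_T$.

\emph{It is Hausdorff.} There are no compact leaves, and hence no Reeb components. So Proposition~\ref{p:descent} applies to $N=M$, as in the proof of Theorem~A.

\emph{It is minimal,} since every leaf is dense.

\emph{It is topologically principal.} The isotropy group at a point is the fundamental group of its leaf. This is trivial outside a countable subset of $T$.

\emph{It is locally contracting.} Every nonempty open set $O\subset T$ contains a point $x$ on the leaf of a periodic orbit. The holonomy around that orbit is conjugate to the return map on a local unstable manifold. So, in one of its two directions, it is a contraction fixing $x$. This gives an interval $V\subset O$ around $x$ and a bisection which maps $\overline V$ onto a proper subset of $V$. Every bisection is homeomorphic to an open subset of $\R$, so $\Sigma_T$ is trivial over it.

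\emph{It is amenable.} Amenability is invariant under equivalence \cite{AR}, so we may work with $\G$. The fiber of $\G$ over $x$ is the universal cover of the leaf through $x$, with a base point $\tilde x$. For $z$ in this cover, let $\nu_z$ be the probability measure whose density is proportional to a fixed smooth bump function of the distance from $z$. The leaves have bounded geometry, so $\|\nu_z-\nu_{z'}\|\le C\,d(z,z')$. Put
\[
m^n_x=\frac1n\int_0^n\nu_{\varphi_t(\tilde x)}\,dt .
\]
These probability measures depend continuously on $x$. Let $\gamma\in\G$ be an arrow from $x$ to $y$, with end point $\tilde y$ in the cover. Then $\tilde y=\varphi_\tau(w)$ for some $\tau\in\R$ and some $w$ on the lifted strong stable leaf of $\tilde x$. Hence
\[
d\bigl(\varphi_t(\tilde x),\varphi_{t-\tau}(\tilde y)\bigr)\le C'e^{-\lambda t}\qquad(t\ge0),
\]
with $\lambda>0$. Here $\tau$ and $C'$ are bounded when $\gamma$ ranges over a compact set. Identifying the two fibers by means of $\gamma$, we obtain
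\[
\|m^n_x-m^n_y\|\le\frac{2|\tau|+CC'/\lambda}{n}.
\]
So the measures $m^n$ form an approximate invariant continuous mean.

By amenability, the full and reduced twisted algebras of $\G_T$ agree and are nuclear \cite{SW,Ta}. The reduced twisted algebra of a Hausdorff \'etale groupoid is simple and purely infinite if the groupoid is minimal, topologically principal, and locally contracting by bisections on which the twist is trivial. This is \cite[Thm.~6.13]{BKM}, which extends \cite{AD} to the twisted case. All these properties pass to $A(F)\otimes\K$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~A, $\mu_{F'}\mu_F^{-1}$ is an invertible morphism of degree zero in $E$-theory. The algebras are nuclear, so it is an invertible element of $KK(A(F),A(F'))$. By the theorem of Kirchberg and Phillips \cite{Ph}, every invertible $KK$-class between stable Kirchberg algebras is represented by an isomorphism. Moreover, this isomorphism is unique up to asymptotic unitary equivalence. Now apply Proposition~\ref{p:kirch}. Stably isomorphic algebras have equivalent categories of representations.
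\end{proof}

Reversing time exchanges the weak stable and weak unstable foliations. So Theorem~B provides a Fourier transform between them.

The same argument quantizes symmetries that do not preserve the polarization. In symplectic geometry such symmetries are the main source of difficulty.

\begin{corollary}
Let $F$ be as in Theorem~B. Let $f$ be a diffeomorphism of $M$, together with an isomorphism of gerbes $f^*\xi\cong\xi$. Then $f$ determines an automorphism of $A(F)\otimes\K$, and hence an autoequivalence of $\Quant(F)$. Up to asymptotic unitary equivalence, this automorphism is unique and compatible with composition.
\end{corollary}

\begin{proof}
The data define an invertible class in $KK(C(M,\xi),C(M,\xi))$, compatibly with composition. Conjugate it by $\mu_F$, and apply the theorem of Kirchberg and Phillips.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}[Fibrations]
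Suppose the leaves of $F$ are the connected fibers $\Lambda_t$ of a smooth fibration $M\to S^1$. Let $h(t)\in\U(1)$ be the 2-holonomy of $\xi$ on $\Lambda_t$. The ratio $h(t')/h(t)$ is $e^{\pm iv}$, where $v$ is the volume between the two fibers. So $h\colon S^1\to\U(1)$ is a covering map of degree $\pm k$, and there are exactly $k$ Bohr--Sommerfeld leaves.

Theorem~A now gives a 2-plectic form of the equality between the Bohr--Sommerfeld and Riemann--Roch numbers. The number of Bohr--Sommerfeld fibers of any fibration equals the order of the torsion subgroup of $K_{p+1}(A(F'))$, for every polarization $F'$ as in the theorem.
\end{example}

\begin{example}[The exception]
Let $M=S^2\times S^1$, polarized by spheres. A sphere carries a nonzero twisted-flat bundle iff it is Bohr--Sommerfeld. In that case every such bundle is a sum of copies of a single line bundle. So Rogers' category has exactly $k$ simple objects, with Grothendieck group $\Z^k$, and it has no odd $K$-theory.

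For every other oriented polarization of $M$ by surfaces, Theorem~A gives $K_0=\Z$ and $K_1=\Z\oplus\Z/k$. Hence the exception cannot be removed.
\end{example}

\begin{example}[The Reeb foliation]
Let $F$ be the Reeb foliation of $S^3$. Let $v$ be the volume of one of its two solid tori. The torus leaf has 2-holonomy $e^{\pm iv}$, so it is Bohr--Sommerfeld iff $v\in2\pi\Z$. All the other leaves are Bohr--Sommerfeld.

By (F1) and (F2), $A(F)$ has an ideal Morita equivalent to $C(S^1)\oplus C(S^1)$. The quotient is Morita equivalent to the rotation algebra with angle $v$. Thus both the Bohr--Sommerfeld variety and the category change with $v$. Nevertheless $K_0(A(F))=0$ and $K_1(A(F))=\Z/k$ for every $v$.
\end{example}

\begin{example}[Compact simple Lie groups]
Let $G$ be a compact simple Lie group of rank $r$, prequantized with a multiple of the Cartan 3-form. The cosets of a maximal torus form a real 1-polarization, because a Cartan subalgebra is its own centralizer. They are the orbits of a locally free action of $\R^r$. By Proposition~\ref{p:abelian}, the $K$-theory of the quantum state algebra is the twisted $K$-theory of $G$, shifted by $r$.

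For $G=\SU(2)$, Theorem~A gives the group $\Z/k$ for every oriented real polarization. When $k\geq2$, this is the quotient of the Verlinde ring at level $k-2$ in which each representation is replaced by its dimension.
\end{example}

\section{Summary and future work}

We attached a $C^*$-algebra of quantum states to each real polarization with aspherical leaves. On a closed 3-manifold, its class in $E$-theory depends only on the prequantized manifold and the dimension of the leaves (Theorem~A). For Anosov polarizations the quantum state category itself is independent of the flow (Theorem~B). We end with two directions for further work.

\subsection*{Singular polarizations}
The polarization of $\SU(2)$ by conjugacy classes has spherical leaves and two singular points. Its quantization is expected to give the whole Verlinde category, as in \cite{FT}, whereas nonsingular polarizations see only the quotient $\Z/k$. It would be interesting to find an exact sequence, valid for all Morse polarizations, which measures the contribution of the Bohr--Sommerfeld spheres.

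\subsection*{Higher dimensions}
Propositions~\ref{p:descent} and~\ref{p:abelian} hold in every dimension. What is special to dimension three is that Novikov's theorem and geometrization reduce every polarization to them. In general the invertibility of $\mu_F$ is a form of the Baum--Connes conjecture for full algebras. One should not expect it when the fundamental groups of the leaves have Kazhdan's property (T). We do not know a geometric condition on $\omega$ that implies it.

\end{document}
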